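\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A Sign Bit for the Fading Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Abbe and Zheng that jointly Gaussian inputs can be suboptimal on a degraded Gaussian broadcast channel with coherent fading. The magnitude of a Gaussian symbol is assigned to the weak receiver and its sign to the strong receiver. It is shown that this beats all Gaussian superposition codes when the fading has a rare and very large value. The proof uses no Hermite polynomials, no entropy expansion and no numerical computation. It applies to every power and every ratio of the noise variances, and it also rules out Gaussian codes with time sharing and power control. A variant determines the largest loss in weighted sum-rate that fading can cause to Gaussian codes.
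\end{abstract}

\section{Introduction}\label{intro}
Consider a sender whose input $X$ reaches two receivers through additive Gaussian noises of different variances. In a superposition code, an auxiliary variable $U$ carries the message of the weak receiver, and the randomness of $X$ given $U$ carries the message of the strong one. Bergmans \cite{bergmans} showed with the entropy power inequality (EPI) that $(U,X)$ can be taken jointly Gaussian. Suppose now that $X$ is multiplied by a random gain which only the receivers know. Gaussian inputs remain optimal on parts of the capacity region for some fading distributions, cf. \cite{jv}. Abbe and Zheng proved that they are not optimal in general, even if both receivers see the same gain \cite{az09}, \cite[Theorem 3]{az}. This is the theorem that we prove again here.

\subsection{The Perturbative Approach}
The proof in \cite{az} works in a neighborhood of the best Gaussian pair. It diagonalizes the Gaussian channel with Hermite polynomials and perturbs the two layers of the code in opposite directions. A further polynomial keeps the densities positive, and each entropy is expanded to the second order. This yields a sufficient condition for an improvement. To meet it, the best Gaussian power split is located numerically for one channel, and an inequality between eighth moments is checked at that point.

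We know of no simpler proof in the literature. For a different problem, arising from the Z-interference channel, Liu \cite{liu} simplified the treatment of positivity. He also gave a counter-example without Hermite polynomials, which relies on an asymptotic expansion of the entropy.

\subsection{Signal Levels}
Our proof is guided by an idea of Tse and Yates \cite{ty}: view the input as a string of digits, and give each digit to the receiver that gains most from it. They proved that this rule is optimal for a layered erasure model, and used it to approach the capacity region of the fading Gaussian broadcast channel (BC) within a constant gap.

Let the rate of the weak receiver have the larger weight. Let the gain be moderate most of the time, and very large on rare occasions. The leading digit should then go to the strong receiver, who reads it better in the usual state. The many fine digits are visible only in the rare state. There both receivers read them, so they should go to the weak receiver. A Gaussian code cannot make this assignment: if $X$ is Gaussian given $U$ and its leading digit is uncertain, then all the finer digits are uncertain too. The choice $U=|X|$ makes exactly this assignment. The difference is large enough for crude bounds to detect it, and we never have to find the best Gaussian pair.

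\section{Problem Statement}
The channel is
\begin{align*}
Y_1&=HX+Z_1, & Z_1&\sim\N(0,v),\\
Y_2&=HX+Z_2, & Z_2&\sim\N(0,1),
\end{align*}
where $0<v<1$ and $\E\log(1+H^2)<\infty$. Logarithms are in base 2. An input pair $(U,X)$ satisfies $\E X^2\leq p$, with $U$ valued in any standard Borel space, and $(U,X)$, $H$, $Z_1$, $Z_2$ are mutually independent. The channel is degraded, and the boundary of its capacity region is found by maximizing the weighted sum-rate
\begin{align}
J(U,X)=I(X;Y_1|U,H)+\mu I(U;Y_2|H). \label{J}
\end{align}

\begin{definition}
A pair $(U,X)$ is {\it conditionally Gaussian} if, given $U=u$, the input is Gaussian with some mean and some variance $R(u)\geq 0$, both of which may depend on $u$. We denote by $J_G$ the supremum of $J$ over these pairs, and by $J^*$ its supremum over all pairs.
\end{definition}

Jointly Gaussian pairs are conditionally Gaussian. So are the pairs obtained from them by time sharing with power control, since the time sharing variable can be included in $U$. The question is whether $J^*$ can exceed $J_G$.

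\section{Results}
\subsection{Fading BC Result}
\begin{thm}\label{main}
For every $p>0$ and $0<v<1$, there are a weight $\mu>1$ and a binary fading $H$ such that
$$J^*>J_G.$$
In particular, no jointly Gaussian pair maximizes \eqref{J}.
\end{thm}
\vspace{.1cm}

The argument in \cite{az} establishes such a strict inequality for one choice of $(p,v)$, against jointly Gaussian pairs. Its conclusion is worded in terms of a maximizer, whose existence is taken for granted there. For completeness we supply this point too. It is a routine compactness fact, and the proof of Theorem \ref{main} does not use it.

\begin{prop}\label{exist}
If $H$ takes finitely many values, then $J^*$ is attained.
\end{prop}
\vspace{.1cm}

Thus, on the channels of Theorem \ref{main}, \eqref{J} is maximized by a pair which is not jointly Gaussian. This is the full statement of \cite[Theorem 3]{az}.

\subsection{Size of the Gaussian Loss}
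The same method measures the loss. For $s\geq 0$, let
\begin{align}
f(s)=\frac12\log\Big(1+\frac sv\Big)-\frac\mu2\log(1+s). \label{f}
\end{align}

\begin{thm}\label{gap}
Let $p>0$, $0<v<1$ and $\mu>1$. The supremum of $J^*-J_G$ over all fading distributions equals
$$
G=\max_{s\geq0}f(s)=
\begin{cases}
f\big(\frac{1-\mu v}{\mu-1}\big)>0, & \text{if } \mu<1/v,\\
0, & \text{if } \mu\geq 1/v.
\end{cases}
$$
The supremum over binary fading distributions is the same.
\end{thm}
\vspace{.1cm}

Hence a weight $\mu>1$ admits a counter-example if and only if $\mu<1/v$. For $\mu=2$ and $v<1/2$, we get $G=\frac12\log\frac1{4v(1-v)}$, which is unbounded as $v\to0$. So Gaussian superposition codes do not even come within a universal constant of the capacity region.

\section{Binary Fading: Formalities}\label{form}
Given an input pair and a gain $t$, define
\begin{align*}
d(t)=I(X;tX+Z_1|U)-\mu I(X;tX+Z_2|U).
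\end{align*}
The chain rule gives $I(U;Y_2|H)=I(X;Y_2|H)-I(X;Y_2|U,H)$, and therefore
\begin{align}
J(U,X)=\mu I(X;Y_2|H)+\E\, d(H). \label{split}
\end{align}
By the capacity formula for the Gaussian channel,
\begin{align}
I(X;Y_2|H)\leq C:=\frac12\E\log(1+pH^2), \label{cap}
\end{align}
with equality if $X\sim\N(0,p)$. These two steps are standard, cf. \cite{ty,jv}. All our examples use the fading
\begin{align}
\Pr\{H=1\}=1-q,\qquad \Pr\{H=A\}=q, \label{fad}
\end{align}
where $0<q<1$ and $A>1$.

{\it Convention:} we write $M=\frac12\log\frac1v$, and $Z'$ denotes an $\N(0,1-v)$ variable independent of everything else. Thus $Z_1+Z'$ has the distribution of $Z_2$.

\section{Proofs}\label{proofs}
{\it Proof of Theorem \ref{main}:}\\
{\it Step 1: Gaussian pairs.} Let $\mu>1$. For a conditionally Gaussian pair, with $R=R(U)$, we have
\begin{align}
\E\, d(H)=\E\big[(1-q)f(R)+qf(RA^2)\big]. \label{br}
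\end{align}
Since $1+s/v\leq(1+s)/v$,
$$f(s)\leq M-\frac{\mu-1}2\log(1+s)\leq M.$$
Assume that $q(\mu-1)\log A\geq 2M$. If $R\geq1/A$, then $RA^2\geq A$, and the bracket in \eqref{br} is at most $M-\frac12 q(\mu-1)\log A\leq0$. If $R<1/A$, the bracket is at most $\frac12\log(1+\frac1{vA})+qM$. By \eqref{split} and \eqref{cap}, it follows that for all large $A$,
\begin{align}
J_G\leq\mu C+qM+\frac12\log\Big(1+\frac1{vA}\Big). \label{upper}
\end{align}

{\it Step 2: the sign bit.} Take $X\sim\N(0,p)$ and $U=|X|$, and let $a_i=I(X;X+Z_i|U)$ for $i=1,2$. We claim that $a_1>a_2$. With $Y=X+Z_1$ and $Y'=Y+Z'$, the chain rule gives
$$a_1-a_2=I(X;Y|U,Y').$$
Given $(U,Y')$, both signs of $X$ have positive probability. Given also the sign, $Y$ has mean $(1-v)X+vY'$, which depends on that sign. So $X$ and $Y$ are not independent given $(U,Y')$, and the claim follows.

Fix $\mu>1$ so close to 1 that $\Delta:=a_1-\mu a_2>0$. Then $d(1)=\Delta$. Given $U$, the input takes only two values, so $d(A)\geq-\mu$ for every $A$. Since \eqref{cap} holds with equality,
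\begin{align}
J^*\geq J(|X|,X)\geq\mu C+(1-q)\Delta-q\mu. \label{lower}
\end{align}

{\it Step 3: comparison.} The numbers $\Delta$, $\mu$ and $M$ do not depend on $q$ or $A$. Choose $q$ so small that $(1-q)\Delta>q(\mu+M)$. For $A$ large enough, the right hand side of \eqref{lower} then exceeds that of \eqref{upper}. \hfill$\blacksquare$\\

{\it Comment:} explicit parameters are easy to obtain. Let $p=1/4$, $v=1/64$ and $\mu=2$, so that $M=3$. The signs of $X$ and $X+Z_1$ differ with probability $\frac1\pi\arctan\frac14<\frac1{12}$. The binary entropy of $\frac1{12}$ is less than $\frac5{12}$, so Fano's inequality gives $a_1>\frac7{12}$. Also $a_2\leq\frac12\log\frac54<\frac16$, hence $\Delta>\frac14$. With $q=1/32$ and $A=2^{192}$, the assumption of Step 1 holds, and \eqref{upper} and \eqref{lower} give $J^*-J_G>\frac1{16}$.\\

{\it Proof of Theorem \ref{gap}:}\\
We have $f(0)=0$, and $f'(s)$ has the sign of $1-\mu v-(\mu-1)s$. This gives the formula for $G$.

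The upper bound is the argument of Bergmans \cite{bergmans}, applied in each fading state. It uses the EPI \cite{stam}: $2^{2h(S+T)}\geq2^{2h(S)}+2^{2h(T)}$ for independent real variables $S,T$ with finite variances and finite differential entropies. Let $W$ have finite variance and be independent of the noises. Define $s\geq0$ by $I(W;W+Z_1)=\frac12\log(1+s/v)$, that is, $2^{2h(W+Z_1)}=2\pi e(s+v)$. The EPI gives $2^{2h(W+Z_1+Z')}\geq2\pi e(s+1)$, so
$$I(W;W+Z_1)-\mu I(W;W+Z_2)\leq f(s)\leq G.$$
Applying this to $W=tX$ given $U=u$ shows that $d(t)\leq G$. Hence $J^*\leq\mu C+G$. The pair $U=X\sim\N(0,p)$ shows that $J_G\geq\mu C$. Thus $0\leq J^*-J_G\leq G$ for every fading.

For the lower bound, we may assume $\mu<1/v$. Replacing $(H,X,p)$ by $(\lambda H,X/\lambda,p/\lambda^2)$ changes neither $J^*$ nor $J_G$. So we may also assume $p=\frac{1-\mu v}{\mu-1}$, for which $f(p)=G$. We use the fading \eqref{fad} and give several leading digits to the strong receiver. For $\delta>0$, let
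$$X\sim\N(0,p),\quad K=\lfloor X/\delta\rfloor,\quad U=X-\delta K\in[0,\delta).$$
The integer $K$ has a finite entropy $B_\delta$ and determines $X$ given $U$. Hence $d(A)\geq-\mu B_\delta$ for every $A$. With $Y=X+Z_1$, we have $I(X;Y|U)=I(X;Y)-I(U;Y)$ and $I(X;X+Z_2|U)\leq I(X;X+Z_2)$, so
$$d(1)\geq G-I(U;Y).$$

We bound $I(U;Y)$ by the familiar fact that a Gaussian variable is almost uniform modulo a fine lattice. Given $Y=y$, the input has a Gaussian density $g$ whose maximum $c$ depends only on $p$ and $v$. The conditional density of $U$ is $\sum_{k\in\mathbb{Z}} g(u+k\delta)$. Set aside a largest term of this sum. By unimodality, every other term is at most the average of $g$ over the adjacent interval of length $\delta$ in the direction of that largest term. These intervals do not overlap, so the sum is at most $c+1/\delta$. Therefore $h(U|Y)\geq-\log(c+1/\delta)$. As $h(U)\leq\log\delta$, we get $I(U;Y)\leq\log(1+c\delta)$.

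Combining these bounds with \eqref{split} and \eqref{upper},
\begin{align*}
\liminf_{A\to\infty}\,(J^*-J_G)\geq{}&(1-q)\big(G-\log(1+c\delta)\big)\\
&-q(\mu B_\delta+M).
\end{align*}
Let $q\to0$ and then $\delta\to0$. \hfill$\blacksquare$\\

{\it Proof of Proposition \ref{exist}:}\\
The argument is of a standard kind, cf. \cite{gn}. Let $\cP$ be the space of probability distributions on $\mR$ with the weak topology. The second moment $m(P)$ is lower semicontinuous, and $\cK_r=\{m\leq r\}$ is compact. For $m(P)<\infty$, let $I_i(P)=I(X;Y_i|H)$ with $X\sim P$, and let $\Phi=I_1-\mu I_2$. The Gaussian capacity formula gives $|\Phi|\leq b\sqrt m$ for some constant $b$.

Each $I_i$ is continuous on $\cK_r$. Indeed, let $P_n\to P$ in $\cK_r$ and fix a value $t$ of $H$. The densities $\rho_n$ of $tX+Z_i$ converge pointwise. They are uniformly bounded, so $|\rho_n\log\rho_n|$ is at most a fixed multiple of $\sqrt{\rho_n}$. By Cauchy--Schwarz,
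$$\int_{|y|>T}\sqrt{\rho_n(y)}\,dy\leq\sqrt{2(t^2r+1)/T},$$
and the same holds for the limit density. Together with dominated convergence on $[-T,T]$, this shows that the output entropies converge.

For an input pair, let $\nu$ be the law of the random element $P_{X|U}$ of $\cP$. Then $\int m\,d\nu\leq p$. Conversely, every $\nu$ with this property comes from a pair: draw $U$ from $\nu$ and $X$ from $U$. The set of these $\nu$ is closed. It is also tight, since $\nu(m>r)\leq p/r$, so it is compact by Prokhorov's theorem. By \eqref{split},
$$J=\mu I_2(\bar\nu)+\int\Phi\,d\nu,\qquad \bar\nu=\int P\,d\nu(P)\in\cK_p.$$
The first term is continuous in $\nu$. For the second, Tietze's theorem gives a continuous $\Phi_r$ on $\cP$ which equals $\Phi$ on $\cK_r$ and satisfies $|\Phi_r|\leq b\sqrt r$. Then
$$\int|\Phi-\Phi_r|\,d\nu\leq2b\int_{m>r}\sqrt m\,d\nu\leq\frac{2bp}{\sqrt r},$$
so the second term is a uniform limit of continuous functions of $\nu$. Hence $J$ is continuous on a compact set and attains its supremum. Since $\cP$ is Borel isomorphic to $\mR$, the maximizing $U$ can be taken real. \hfill$\blacksquare$

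\section{Discussion}
Theorem \ref{main} comes down to comparing two costs in the rare state. A Gaussian layer of fixed positive power for the strong receiver costs about $q(\mu-1)\log A$, which grows without bound in $A$. A sign bit costs at most $q\mu$. As in \cite{az}, the conclusion concerns the joint distribution of $(U,X)$. In our competing pair, $X$ itself is exactly Gaussian. This is why the term $I(X;Y_2|H)$ needs no analysis, whereas \cite{az} controls it with two perturbations that nearly cancel.

The crude bounds lead to a very large ratio between the two gains, which we have not tried to reduce. The example of \cite{az} has gains 1 and 10, and the local condition found there can be tested on any given fading distribution. The Hermite coordinates also give results on the interference and intersymbol interference channels, which we do not treat. It would be interesting to know whether choices such as $U=|X|$ improve on Gaussian codes for the fading distributions met in practice.

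\end{document}
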